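# From scale-free to Anderson localization: the exact size dependence of the transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single non-reciprocal bond in a Hermitian ring of $N$ sites produces scale-free localized states with complex energies, and on-site disorder returns these energies to the real axis. The critical disorder strength has been fitted numerically to $W_c\propto N^\alpha$, with $\alpha$ between $-0.36$ and $-0.41$. We prove that $W_c\simeq16\sqrt{\ln N/N}$ in the PT-broken region whenever the product of the two impurity hoppings is nonnegative. The constant does not depend on the impurity. Below the threshold, the number of complex energies is $N^{1+o(1)}e^{-NW^2/256}$. When the product is negative, we prove that $W_c$ does not vanish in the thermodynamic limit.

## I. Introduction

Scattering from a random potential traps waves that would otherwise spread through a lattice [1]. In one dimension this Anderson localization occurs at any disorder strength, but non-reciprocal hopping can compete with it. In the Hatano-Nelson model [2], energies are complex where the imaginary gauge field exceeds the Lyapunov exponent [3]. Goldsheid and Sodin proved that, at fixed disorder, they are exactly real where the field is smaller by a fixed margin [4].

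Even one non-Hermitian impurity can make an extensive number of energies complex. The corresponding scale-free localized (SFL) states have decay lengths proportional to the system size [5–7], and they have been observed in electric circuits [8]. They have also been studied in disordered and quasiperiodic chains with a non-reciprocal bulk [9–11]. A single bond whose strength grows exponentially with $N$ reproduces the Hatano-Nelson transition [12].

For an impurity of fixed strength, Yılmaz, Yuce, and Bulutay [13] found that the disorder $W_c$ needed to make the spectrum real depends on $N$. They fitted a power law with a parameter-dependent exponent and concluded that $W_c\to0$. We know of no derivation of this size dependence.

Our aim is to determine it for the model of Ref. [13]. We obtain the asymptotic law, including its constant, in one part of the PT-broken region, and we show that $W_c\not\to0$ in the remaining part. The proofs are in the appendices.

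## II. Model

We place the impurity between sites $N$ and $1$ and set the bulk hopping to one:

$$
H=\sum_{n=1}^{N-1}\big(|n+1\rangle\langle n|+\text{H.c.}\big)+\sum_{n=1}^NV_n|n\rangle\langle n|+(\delta-\gamma)|1\rangle\langle N|+(\delta+\gamma)|N\rangle\langle1|. \tag{1}
$$

Here $\delta,\gamma>0$ are fixed and $V_n=Wv_n$, with $v_n$ independent and uniform on $[-\frac12,\frac12]$. Write $p=\delta^2-\gamma^2$. The clean ring has SFL states in the PT-broken region $|\delta-1|<\gamma<\delta+1$ [6], which is the region $|1+p|<2\delta$.

Let $\mathcal N(W)$ be the number of nonreal eigenvalues of a given sample. Allowing for two bound states, as in Ref. [13], define

$$
W_c=\inf\{W\ge0:\mathcal N(W)\le2\}. \tag{2}
$$

Our results are unchanged if one requires $\mathcal N=0$. They are also unchanged if one requires a real spectrum for the open chain as well. That condition is automatic for $\gamma\le\delta$ and can only increase $W_c$ otherwise.

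Let $P_{a,b}(E)$ be the characteristic polynomial of the open Hermitian chain on sites $a,\dots,b$. The transfer matrices are

$$
T_n=\begin{pmatrix}E-V_n&-1\\1&0\end{pmatrix},\qquad
T_{[a,b]}=T_b\cdots T_a=\begin{pmatrix}P_{a,b}&-P_{a+1,b}\\P_{a,b-1}&-P_{a+1,b-1}\end{pmatrix}.
$$

Expanding the determinant gives, with $B=\operatorname{diag}(1,p)$,

$$
\chi(E):=\det(E-H)=D(E)-2\delta,\qquad D=P_{1,N}-pP_{2,N-1}=\operatorname{tr}\big(BT_{[1,N]}\big). \tag{3}
$$

If $\chi$ has $r$ real zeros and $m$ local maxima at which it is negative, Rolle's theorem gives at least $r-1+2m$ real critical points. Hence

$$
\mathcal N\ge2\,\#\{\text{negative local maxima of }\chi\}. \tag{4}
$$

## III. Results

Set

$$
W_*=16\sqrt{\frac{\ln N}{N}}.
$$

**Theorem 1.** If $|\delta-1|<\gamma\le\delta$, then $W_c/W_*\to1$ in probability as $N\to\infty$.

This covers the point $\gamma=\delta=6.5$, where Ref. [13] obtained $\alpha=-0.41$. The logarithmic slope of $W_*$ is

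$$
\frac{d\ln W_*}{d\ln N}=-\frac12+\frac1{2\ln N}.
$$

It equals $-0.36$ at $N=40$ and $-0.43$ at $N=1000$, and the chord between these sizes has slope $-0.40$. The fitted exponents are thus consistent with the logarithmic correction, although the theorem itself is asymptotic.

We can also count the complex energies on the way to the transition.

**Theorem 2.** Let $0<\gamma\le\delta$, and fix $w>0$.

(a) If $w<1$, then $\ln\mathcal N(wW_*)/\ln N\to1-w^2$ in probability.

(b) If $w>1$, there is $c>0$ such that $\mathbb P(\mathcal N(W)>0)\le N^{-c}$ for large $N$ and each $W\in[wW_*,1]$.

Part (a) includes PT-unbroken parameters. There the clean spectrum is real, so disorder first creates complex energies and then removes them.

The behavior is different when the two hoppings have opposite signs.

**Theorem 3.** Let $\gamma>\delta$. There is $C$ such that, for all small $W_0$, with probability at least $1-CW_0$,

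$$
\mathcal N(W)\ge1/W\quad\text{for all }W\in[CN^{-1/2},W_0].
$$

If the parameters also lie in the PT-broken region, then $\limsup_{N\to\infty}\mathbb P(W_c<W_0)\le CW_0$.

The conclusion $W_c\to0$ of Ref. [13] therefore holds in the PT-broken region exactly when $\gamma\le\delta$.

The following picture explains the constant $16$. It is heuristic and is not used in the proofs. At $E=2\cos k$, the weak-disorder Lyapunov exponent is

$$
\lambda=\frac{W^2}{96\sin^2k}. \tag{5}
$$

Two localized levels communicate through both arcs of the ring, with amplitudes $t_1$ and $t_2$. They can form a complex pair if these amplitudes are comparable and the detuning is below $|t_1t_2|^{1/2}$. Since $-\ln|t_1t_2|$ is roughly Gaussian with mean and variance $\lambda N$, the probability per level is about $\mathbb E|t_1t_2|^{1/2}\approx e^{-3\lambda N/8}$. Near the band center this is $e^{-NW^2/256}$, which equals $1/N$ at $W=W_*$.

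The proofs rest on three estimates. "With overwhelming probability" (w.o.p.) means with failure probability $O(N^{-A})$ for every $A$. Fix a small $\varepsilon>0$.

**Proposition 1.** If $\gamma\le\delta$ and $\varepsilon W_*\le W\le1$, there is an event $\Omega$ of overwhelming probability such that

$$
\mathbb E[\mathcal N;\Omega]\le(\ln N)^C\big(Ne^{-NW^2/256}+N^{-c}\big).
$$

**Proposition 2.** W.o.p., $\mathcal N(W)\ge N^{1-\varepsilon}e^{-NW^2/256}$ simultaneously for all $W\in[\varepsilon W_*,(1-\varepsilon)W_*]$.

**Proposition 3.** In the PT-broken region there is $\varepsilon_0>0$ such that, w.o.p., $\mathcal N(W)\ge N^{1/4}$ simultaneously for all $W\in[0,\varepsilon_0W_*]$.

Propositions 1 and 2, with Markov's inequality, give Theorem 2. For $\varepsilon\le\varepsilon_0$, Propositions 2 and 3 give $W_c\ge(1-\varepsilon)W_*$ w.o.p. Theorem 2(b) gives $W_c\le(1+\varepsilon)W_*$ with probability tending to one. This proves Theorem 1, with no assumption that $\mathcal N(W)$ is monotone. Theorem 3 is proved in Appendix E.

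## IV. Discussion

It is useful to compare these results with the Hatano-Nelson model. For $p=1$, Eq. (1) is similar to a Hatano-Nelson ring with field $N^{-1}\operatorname{artanh}(\gamma/\delta)$. Equating this field to $\lambda$ would predict a threshold proportional to $N^{-1/2}$, with an impurity-dependent coefficient. That criterion concerns typical levels, whereas $W_c$ is set by the last resonant pair. This distinction produces the logarithm and removes the impurity from the leading constant. The theorem of Ref. [4], which keeps $W$ fixed, does not reach this regime.

For $\gamma>\delta$, states on the two sides of the impurity are coupled with a negative hopping product. They can form complex pairs without tunneling around the ring, so enlarging the ring does not remove these pairs.

Our statements concern the spectral criterion (2). Theorem 1 determines the median and every other fixed quantile of $W_c$ to leading order. We do not obtain its fluctuations or the far tail that enters its mean.

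## V. Conclusion

In the PT-broken region with $\gamma\le\delta$, the transition occurs at $W_c\simeq16\sqrt{\ln N/N}$. The asymptotic exponent is therefore $-1/2$, and the logarithm makes the apparent exponent smaller in magnitude. The number of complex energies below the transition is $N^{1-(W/W_*)^2+o(1)}$. For $\gamma>\delta$, complex energies survive weak disorder in arbitrarily large rings.

## Appendix A: Transfer matrices

Throughout, $W\le1$ and $|E|\le C$. The constants $c,C$ may depend on fixed parameters but not on $N$ or $W$. Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ and $R(\phi)=e^{\phi J}$, and let $\sigma_x,\sigma_z$ be Pauli matrices.

For $E=2\cos k$ in a compact subset of $(-2,2)$, we use the Prüfer coordinates [14] $z_n=(\psi_{n+1}-\cos k\,\psi_n,\ \sin k\,\psi_n)$. They change norms by bounded factors. In these coordinates,

$$
T_n=e^{\nu_n(J-\sigma_x)/2}R(k),\qquad \nu_n=V_n/\sin k,\qquad\mathbb E\nu_n^2=8\lambda, \tag{A1}
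$$

where $(J-\sigma_x)^2=0$. If $\theta_n$ is the angle of $R(k)z_{n-1}$, then

$$
\frac{|z_n|^2}{|z_{n-1}|^2}=1-\nu_n\sin2\theta_n+\nu_n^2\sin^2\theta_n,\qquad
\theta_{n+1}=\theta_n+k+\nu_n\sin^2\theta_n+O(W^2). \tag{A2}
$$

The increments of $\ln|z_n|$ are $O(W)$, with conditional means $O(W^2)$. Azuma's inequality gives

$$
\mathbb P\big(\|T_{[1,n]}\|>2e^{CW^2n+s}\big)\le2e^{-cs^2/(W^2n)}. \tag{A3}
$$

When we use this bound for all energies at once, we apply it on an $N^{-2}$-net and expand the product in the energy difference.

**Lemma 1.** For $n\le N$, we have $\mathbb E\|T_{[1,n]}\|^{-1/2}\le Ce^{-\mu n}$ in each of the following cases.

(a) $\mu=cW^2$, for every $E$.

(b) $\mu=cLW^2$, for any fixed integer $L$, if $|E|\ge2-e_0$ and both $e_0$ and $W$ are small in terms of $L$. Here $c$ is independent of $L$.

(c) $\mu=W^2/256$, if $W=O(W_*)$ and $(\ln N)^3/N\le|E|\le2-e_0$.

*Proof.* For (a) and (b) we use the operator method of Refs. [15,16], in the original coordinates. For $g\in SL_2(\mathbb R)$ acting by Möbius maps, the operator

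$$
(\pi(g)f)(x)=|g_{21}x+g_{22}|^{-1}f(g\cdot x)
$$

is unitary on $L^2(\mathbb R)$. The function $f_0=(1+x^2)^{-1/2}$ satisfies $\pi(g)f_0\ge f_0/\|g\|$. Hence $\mathbb E\|T\|^{-1}\le\|\mathbb E\pi(T)\|$.

In a group of $L+1$ sites, average over the first and last potentials only. Up to a unitary factor the result is $\mathcal K\pi(g)\mathcal K$, where $\mathcal K$ is convolution with the density of $V_1$ and $g_{21}=P_{2,L}$. Suppose that $|\langle\mathcal Kf_1,\pi(g)\mathcal Kf_2\rangle|\ge1-s$ for unit vectors $f_1,f_2$. Then $\|\mathcal Kf_i\|\ge1-s$. The inequality $\sin^2y\le C(1-y^{-2}\sin^2y)$ and Plancherel's theorem give $\|(\mathcal Kf_i)'\|^2\le Cs/W^2$. Therefore $\|\mathcal Kf_i\|_\infty^2\le C\sqrt s/W$.

The interval $|g_{21}x+g_{22}|<1$ has length $2/|g_{21}|$, and so does the image of its complement under $g$. Splitting the inner product accordingly,

$$
1-s\le C\big(\sqrt s/(W|g_{21}|)\big)^{1/2}.
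$$

Thus $\|\mathcal K\pi(g)\mathcal K\|\le1-c\min(1,W^2g_{21}^2)$. For $L=1$ we have $g_{21}=1$. In case (b) we have $|g_{21}|\ge L/2$ by continuity, since $|P_{2,L}|\ge L$ when $W=0$ and $|E|\ge2$. Multiplying over groups and applying Cauchy-Schwarz proves (a) and (b).

For (c), Eq. (A2) shows that the conditional mean of $(|z_n|/|z_{n-1}|)^{-1/2}$ is

$$
1+\lambda\left(-\tfrac38+\cos2\theta_n-\tfrac58\cos4\theta_n\right)+O(W^3).
$$

Choose a trigonometric polynomial $F$ with $F(\theta+k)-F(\theta)=-\cos2\theta+\frac58\cos4\theta$ and $\|F\|_{C^2}\le C/|E|$. The singularity at $E=0$ reflects the band-center anomaly [17]. The quantity $|z_{n-1}|^{-1/2}(1+\lambda F(\theta_n))$ is multiplied at each step, in conditional mean, by

$$
1-\tfrac38\lambda+O(W^3+\lambda^2/|E|).
$$

Both $\lambda F$ and the error summed over $N$ steps tend to zero. Finally, $3\lambda/8\ge W^2/256$. ∎

## Appendix B: Proof of Proposition 1

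We detect each complex pair through a near-degeneracy of two zeros of $D$. We then average over two separate pieces of the ring, in the spirit of the Wegner and Minami estimates [18,19].

### 1. Cells

Choose $C_1$ large and $e_0$ small. Call the case $W\le C_1W_*$, $|E|\le2-e_0$ the *bulk case*. By Lemma 1(a,b), we can arrange that $\mu N\ge8\ln N$ in all other cases.

Divide the chain into $q$ cells, each of between $\ell$ and $2\ell$ sites, with transfer matrices $U_1,\dots,U_q$. Take $\ell=\lfloor N/\ln^3N\rfloor$ in the bulk case and $\ell=4$ otherwise.

Put $\omega_n=\frac14-v_n^2$. In the bulk case, call a cell *good* if all its interval transfer matrices have norm at most $C$ and $\sum\min(\omega_n,\omega_{n+1})\ge c\ell$ within it. In the other cases every cell is called good, and the norm bound is automatic. By (A3) and Hoeffding's inequality, the event $\Omega$ that all cells are good at all energies has overwhelming probability.

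For unit vectors $f,f'$ we claim that

$$
\mathbb P\big(|\langle f,U_if'\rangle|\le\alpha,\ \text{cell }i\text{ good}\big)\le\Gamma\alpha,\qquad\Gamma=\frac{C}{W\sqrt\ell}. \tag{B1}
$$

On this event, the continuously lifted angle $\vartheta$ of $U_if'$ lies in a $\pi$-periodic set $I$ of measure $C\alpha$ per period. Conservation of the Wronskian shows that $\partial\vartheta/\partial V_n$ is a positive constant times $\psi_n^2/|U_if'|^2$. In a good cell, two consecutive derivatives therefore sum to at least $c$.

As one $V_n$ varies, $U_if'$ moves along a straight line. Hence $\mathbb E[1_I(\vartheta)\partial_{V_n}\vartheta]\le C\alpha/W$, which proves (B1) for $\ell=4$.

In the bulk case use Prüfer coordinates, and let $\vartheta_0$ be the angle at zero potential. By (A2), $\mathbb E(\vartheta-\vartheta_0)^2\le C$. Put $F(\vartheta)=\int_{\vartheta_0}^\vartheta1_I$. Integration by parts gives

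$$
\mathbb E\Big[1_I(\vartheta)\sum_n\omega_n\partial_{v_n}\vartheta\Big]=2\,\mathbb E\Big[F(\vartheta)\sum_nv_n\Big]\le C\alpha\sqrt\ell.
$$

The sum on the left is nonnegative, and it is at least $cW\ell$ in a good cell. This proves (B1).

### 2. Deterministic bounds

Since $p\ge0$, we have $D=\det(E-K)$, where $K$ is the Hermitian ring with corner entries $\pm i\sqrt p$. Thus $D$ has real zeros $E_j$, and

$$
\Sigma:=D'^2-DD''=D^2\sum_j(E-E_j)^{-2}=\sum_{x,y}|\operatorname{adj}(E-K)_{xy}|^2.
$$

For $2\le i<j\le q-1$, put

$$
X=U_{j-1}\cdots U_{i+1},\qquad Y=U_{i-1}\cdots U_1BU_q\cdots U_{j+1},\qquad\rho_{ij}=\|X\|\|Y\|.
$$

When all cells are good,

$$
|D''|\le CN^2\max_{i<j}\rho_{ij},\qquad \|YU_jX\|+\|XU_iY\|\le C\sqrt\Sigma/\ell. \tag{B2}
$$

For the first bound, differentiate (3) using $\|U_i'\|\le C\ell$ and $\|U_i''\|\le C\ell^2$. Terms with equal or extreme indices reduce to the stated range by moving a bounded number of cells, which changes norms by bounded factors.

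For the second bound, let cell $i$ be $[a,b]$ and take $a\le x\le y\le b$. The cofactor is a sum over the two paths from $x$ to $y$. The path through the corner contributes an imaginary number, so

$$
\operatorname{Re}\operatorname{adj}(E-K)_{xy}=\big(T_{[a,x-1]}\,YU_jX\,T_{[y+1,b]}\big)_{11}.
$$

For $x<y<b$, the four values with indices in $\{x,x+1\}\times\{y,y+1\}$ are, up to signs, the entries of $T_{[a,x]}YU_jXT_{[y+1,b]}$. Summing their squares gives $\Sigma\ge c\ell^2\|YU_jX\|^2$. Cell $j$ is treated in the same way. This identity also shows that $\Sigma>0$ for every sample, so the zeros of $D$ are simple.

### 3. Counting

Call a local maximum $E_c$ of $D$ *low* if $D(E_c)\le2\delta$. Each of the $N$ monotone branches of $D$ contains a real zero of $\chi$ unless it ends at a low maximum. Hence $\mathcal N$ is at most twice the number of low maxima.

For a low maximum, define $\eta_c^{-2}=\sum_j(E_c-E_j)^{-2}$ and choose a dyadic number $\eta\in(\eta_c/2,\eta_c]$. Note that $\eta\le C$. For $|E-E_c|\le\eta/10$, the sum $\sum_j(E-E_j)^{-2}$ lies between $0.82\,\eta_c^{-2}$ and $1.24\,\eta_c^{-2}$. Integrating from $E_c$ gives $|D'/D|\le0.124/\eta_c$. Therefore

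$$
0<D\le2\delta,\qquad\Sigma\le2D^2/\eta^2,\qquad|D''|\ge D/(5\eta^2). \tag{B3}
$$

Denote the event (B3) by $\mathcal E(E,\eta)$. The intervals belonging to different maxima are disjoint, so

$$
\mathbb E[\mathcal N;\Omega]\le10\sum_\eta\eta^{-1}\int\mathbb P\big(\mathcal E(E,\eta),\ \text{all cells good at }E\big)\,dE. \tag{B4}
$$

On the event in the integrand, (B2) gives a pair $i<j$ with $\rho=\rho_{ij}\ge cD/(N\eta)^2$. It also gives $\|YU_jX\|+\|XU_iY\|\le CD/(\ell\eta)$. Both norms are consequently at most $\alpha\rho$, where

$$
\alpha=C\frac N\ell\min\Big(N\eta,\frac1{N\eta\rho}\Big).
$$

Condition on all cells other than $i$ and $j$. Testing against the leading singular vectors of $X$ and $Y$ gives two independent events of the form (B1). Their joint probability is at most

$$
\Gamma^2\alpha^2\le C\Gamma^2(N/\ell)^2\min\big((N\eta)^2,\ N\eta\,\rho^{-1/2}\big). \tag{B5}
$$

Next write $Y=Y_1U_1BU_qY_2$. Then $\|Y\|\ge\|Y_1\|\|Y_2\|\,|\langle f,U_1BU_qf'\rangle|$, where $f,f'$ are singular vectors of $Y_1,Y_2$. Apply (B1) to $U_1$ and then to $U_q$, using $|Bu|\ge|u_1|$. On good cells, the last factor has a moment of order $-1/2$ at most $C\Gamma$. The independent matrices $X,Y_1,Y_2$ cover at least $N-8\ell$ sites, and $\mu\ell=O(1)$. Lemma 1 therefore gives

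$$
\mathbb E[\rho^{-1/2};\ \text{cells }1,q\text{ good}]\le C\Gamma e^{-\mu N}.
$$

Sum over the at most $(N/\ell)^2$ pairs. Use the first entry of the minimum in (B5) for $\eta<N^{-10}$, and the second for the $O(\ln N)$ remaining scales. Since $\Gamma\le C\sqrt N$,

$$
\mathbb E[\mathcal N;\Omega]\le CN^{-3}+CN\ln N\int(N/\ell)^4\,\Gamma^3e^{-\mu N}\,dE.
$$

Outside the bulk case the contribution is $O(1/N)$. In the bulk case, $(N/\ell)^4\Gamma^3\le(\ln N)^C$. We use Lemma 1(a) for $|E|\le(\ln N)^3/N$ and Lemma 1(c) elsewhere. This gives the proposition. ∎

## Appendix C: Averaging over energies

At a single energy, the weak-disorder transfer matrix has a known diffusion limit [20]. We need a quantitative law of large numbers over many energies in one sample.

Fix a compact interval $\mathcal I\subset(0,2)$. In Prüfer coordinates, put

$$
\Phi_n=nk+\tfrac12\sum_{j\le n}\nu_j,\qquad g_n=R(-\Phi_n)T_{[1,n]}.
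$$

Define $\partial_Xu(g)=\frac d{ds}u(e^{sX}g)|_{s=0}$ and $\mathcal L=\frac12(\partial_{\sigma_x}^2+\partial_{\sigma_z}^2)$. Below, "derivatives" are products of $\partial_t,\partial_{\sigma_x},\partial_{\sigma_z},\partial_J$.

**Lemma 2.** Fix $0<b<1$ and put $\kappa=b/25$. Suppose that $W^2\le C\ln\Lambda/\Lambda$, and that $S\subset\mathcal I$ consists of at least $\Lambda^b$ energies with spacing at least $\Lambda^{b-1}$. For each $E\in S$, let $\tau\le\Lambda$ be a stopping time, and let $u_E(t,g)$ have derivatives up to third order bounded by $\Lambda^\kappa$. Then, with failure probability $O(\Lambda^{-A})$ for every $A$,

$$
\Big|\frac1{|S|}\sum_{E\in S}\Big[u_E(\lambda\tau,g_\tau)-u_E(0,I)-\lambda\sum_{n<\tau}(\partial_t+\mathcal L)u_E(\lambda n,g_n)\Big]\Big|\le\Lambda^{-\kappa}.
$$

*Proof.* Let $\varphi_n=\Phi_{n-1}+k$, $X_n=R(-\varphi_n)\sigma_xR(\varphi_n)$ and $X_n'=R(-\varphi_n)\sigma_zR(\varphi_n)$. By (A1),

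$$
g_n=\exp\big[-\tfrac12\nu_nX_n-\tfrac14\nu_n^2X_n'+O(W^3)\big]g_{n-1}.
$$

The increment of $u_E$ is therefore

$$
\lambda\partial_tu-\tfrac12\nu_n\partial_{X_n}u-\tfrac14\nu_n^2\partial_{X_n'}u+\tfrac18\nu_n^2\partial_{X_n}^2u+O(W^3\Lambda^\kappa).
$$

The remainders sum to at most $\Lambda^{\kappa-1/2+o(1)}$. By Azuma's inequality, so do the errors made in replacing $\nu_n^2$ by $8\lambda$. The second-order terms then equal $\lambda\mathcal Lu$ plus terms containing $e^{\pm2i\varphi_n}$ or $e^{\pm4i\varphi_n}$.

Split the sites into intervals of length $\Lambda^{1-b/2}$. Within each interval, Azuma's inequality gives $g_{n'}g_n^{-1}=I+O(\Lambda^{-b/5})$ and $\sum_{n<j\le n'}V_j=O(\Lambda^{-b/5})$, with the required probability. We may thus freeze the derivatives of $u$ and the random part of the phase. What remains is a geometric sum, which is $O(\Lambda^{1-b})$ whenever its frequency is at distance at least $c\Lambda^{b-1}$ from $2\pi\mathbb Z$. This applies to $2k$ and $4k$. The oscillating terms consequently total $O(\Lambda^{\kappa-b/5}\ln\Lambda)$.

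The first-order terms, averaged over $S$, form a martingale $\sum_nV_na_n$. Here $a_n$ is predictable and has the form $|S|^{-1}\sum_E\operatorname{Re}(c_{n,E}e^{2i\varphi_n(E)})$, where $c_{n,E}$ is a combination of first derivatives of $u_E$, set to zero after $\tau$.

In $W^2\sum_na_n^2$, the diagonal terms contribute $O(\Lambda^{2\kappa}\ln\Lambda/|S|)$. The off-diagonal terms have frequencies $2(k\pm k')$, so the same freezing argument applies. Hence $W^2\sum_na_n^2\le C\Lambda^{2\kappa-b/5}\ln\Lambda$. Since $4\kappa<b/5$, the exponential martingale inequality bounds $|\sum_nV_na_n|$ by $\frac12\Lambda^{-\kappa}$ with the required probability. ∎

We use three consequences. Each may be applied conditionally on the potentials in other segments, so $S$ and all targets may depend on those potentials. By reflection, each also applies from right to left.

For the first two, take $\Lambda=N$ and $\varepsilon W_*\le W\le W_*$, with $\mathcal I$ near zero. A *block* has $\ell_0=\lceil96t_0/W^2\rceil$ sites, where $t_0$ is a large constant. Thus $t=\lambda\ell_0\in[t_0,2t_0]$, and the ring contains $O(\ln N/t_0)$ blocks.

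Put $M=\exp[(\ln N)^{2/3}]$. Write $x\lesssim y$ for $x\le M^Cy$, and $x\approx y$ if this holds in both directions. By (A3), w.o.p. all transfer matrices over at most $\ell_0$ sites have norm at most $M$, at all energies in $\mathcal I$. We work on this event.

Let $\hat g_t$ be the diffusion generated by $\mathcal L$ and started at $I$. It solves a linear stochastic equation, so all its moments are finite. For test functions $\Psi_E$ whose derivatives up to sixth order are $N^{o(1)}$, we may apply Lemma 2 to $u_E(s,g)=\mathbb E\Psi_E(\hat g_{t-s}g)$. This gives, w.o.p.,

$$
\frac1{|S|}\sum_E\big[\Psi_E(g_{\ell_0})-\mathbb E\Psi_E(\hat g_t)\big]=O(N^{-\kappa}). \tag{C1}
$$

**Growth.** For a unit vector $f$, Itô's formula shows that $\ln|\hat g_tf|$ is Gaussian with mean and variance $t$. Suppose that, at each energy, the log-norm of a given solution starts a block within $1$ of a line of slope $\pm\lambda/2$. Apply (C1) to a smoothed indicator of the same condition at the end of the block. W.o.p., it holds for a fraction of $S$ at least

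$$
c\,t_0^{-1/2}\exp\big[-\tfrac12(1\mp\tfrac12)^2\bar\lambda\ell_0\big],\qquad\bar\lambda=\max_{\mathcal I}\lambda, \tag{C2}
$$

where $c$ is independent of $t_0$.

**Steering.** The matrices $\sigma_x,\sigma_z$ generate the Lie algebra of $SL_2(\mathbb R)$. Hence $\hat g_t$ has a jointly continuous, strictly positive density for $t>0$ [21].

Consider targets in a fixed compact set, and a radius $r$ that is a small constant or a fixed negative power of $M$. By (C1), $g_{\ell_0}$ is within $r$ of its target for a fraction at least $cr^3$ of the energies. The same holds for the block transfer matrix $R(\Phi_{\ell_0})g_{\ell_0}$. To see this, apply the statement to rotated targets for every value in an $N^{-1}$-net for $\sum V_j$.

Now let $A_E\in SL_2(\mathbb R)$ satisfy $\|A_E\|\lesssim1$. By polar decomposition, it is a product of $\lceil(\ln N)^{3/4}\rceil$ matrices of norm at most $2$, with partial products bounded by $\|A_E\|$. Steer successive blocks to these factors, each time correcting the previous relative error. Use constant precision except in the last block.

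Call this group of blocks a *steering segment*. For any fixed $K$, w.o.p. a fraction $N^{-o(1)}$ of the energies has segment transfer matrix $(I+O(M^{-K}))A_E$. The partial products are $\lesssim1$, with an exponent independent of $K$.

**Tubes.** Return to general $\Lambda$. Fix $0<\beta<1$, let $a=a(E)$ be bounded, and put $y(t,g)=\|ge^{-at\sigma_z}\|_{\rm HS}^2-2$. Direct differentiation gives

$$
\mathcal Ly=4(y+2),\qquad(\partial_{\sigma_x}y)^2+(\partial_{\sigma_z}y)^2=4y(y+4),\qquad|\partial_ty|\le2|a|(y+2).
$$

For $f=(\beta-y)_+^4$ and $y<\beta$, it follows that

$$
(\partial_t+\mathcal L)f\ge24y(y+4)(\beta-y)^2-(16+8|a|)(y+2)(\beta-y)^3\ge-C_2f.
$$

Apply Lemma 2 to $e^{C_2t}f$, stopped when $y\ge\beta$ or after $n$ sites. Provided $e^{C_2\bar\lambda n}\le\Lambda^{\kappa/2}$, a fraction at least

$$
\tfrac12e^{-C_2\bar\lambda n} \tag{C3}
$$

of the energies has $y<\beta$ throughout the segment. For these energies, $T_{[1,j]}e^{-a\lambda j\sigma_z}$ is within $O(\sqrt\beta)$ of a rotation for all $j\le n$. When $a=0$ we call the segment *transparent* at $E$.

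## Appendix D: Proof of Proposition 2

We first fix $W$. At many energies we construct two transmission resonances of equal width, of the kind discussed in Refs. [22,23]. We then show that each such pair produces a negative local maximum of $\chi$.

Divide the chain, in order, into

$$
F_1,\ A_1,\ F_2,\ A_2,\ A_3,\ A_4,\ F_3.
$$

The $F_i$ are steering segments. The arcs $A_i$ have equal numbers of blocks and $(\frac14-o(1))N$ sites each. Fewer than $4\ell_0$ leftover sites are placed after $A_4$, where they contribute factors $\lesssim1$. Put $h=\lambda|A_1|/2$, so that $e^h\ge N^c$.

Start with a grid of spacing $2N^{b-1}$ in the middle half of $\mathcal I$. We expose the segments successively and retain the energies that meet our requirements.

We need one deterministic estimate. For any nonzero real solution $u_n=(\psi_{n+1},\psi_n)$ and $m\le n$,

$$
\|T_{[m+1,n]}\|\lesssim\frac{|u_m||u_n|}{\min_{m\le j\le n}|u_j|^2}. \tag{D1}
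$$

Indeed, in the frames $(u_j,Ju_j/|u_j|^2)$ the transfer matrices are shears, whose off-diagonal entries add. Over at most $\ell_0$ sites, from $i$ to $j$, that entry is at most $M/(|u_i||u_j|)$. Summing over $O(\ln N)$ such intervals proves (D1).

### 1. The first resonance

Start one solution at the left end of $A_1$ and another at the right end of $A_2$, both with unit norm. By (C2), retain energies at which both log-norms rise toward $F_2$ with slope $\lambda/2$. Steer $F_2$ to a rotation that aligns the two directions within $O(M^{-K})$.

We remove the remaining mismatch by a small shift of $E$. Along either rising solution, including its continuation through $F_2$, Eq. (D1) gives $\|T_{[m+1,n]}\|\lesssim|u_n|/|u_m|$, with sites numbered in the direction of growth. Expanding the product in $\Delta=E'-E$ yields

$$
|u_n(E')-u_n(E)|\le M^C\big(e^{M^CN|\Delta|}-1\big)|u_n(E)|.
$$

Both profiles thus persist for $|\Delta|\le M^{-C'}/N$, with $C'$ independent of $K$.

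In this window the two angles at the matching point move in opposite directions. Each moves at rate $\sum_j\psi_j^2/|u_{\rm end}|^2\gtrsim N$. For large $K$, they therefore coincide at some $E'$ in the window. Replace $E$ by $E'$. The new energies depend only on exposed potentials and have spacing at least $N^{b-1}$.

There is now a solution on $A_1F_2A_2$ with $1\lesssim|u_n|\lesssim e^h$. Its norm is $\approx1$ at both ends and $\approx e^h$ on $F_2$. By (D1), the transfer matrix across this half is $\lesssim1$, and all its initial partial products are $\lesssim e^h$.

### 2. The second resonance

For a solution with initial vector $u$ at the start of $A_1$, write $\psi_n=\langle f_n,u\rangle$. Let $Q_1=\sum f_nf_n^{\mathsf T}$, summed over $A_1F_2A_2$. Let $Q_2$ be the corresponding sum over the remaining sites before $F_3$, and put $Q=Q_1+Q_2$.

Step 1 gives $\|Q_1\|\approx Ne^{2h}$. Let $\xi$ be a leading unit eigenvector of $Q_1$. The solution with initial vector $J\xi$ has norm $\approx1$ at the end of $A_2$. Retain energies at which its log-norm has slope $\lambda/2$ on $A_3$ and slope $-\lambda/2$ on $A_4$.

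Let $T_0$ be the transfer matrix of all sites between $F_1$ and $F_3$. By (D1),

$$
\|T_0\|\lesssim1,\qquad\operatorname{tr}Q\lesssim Ne^{2h},\qquad\det Q\ge\|Q_1\|\langle J\xi,Q_2J\xi\rangle\gtrsim N^2e^{4h}. \tag{D2}
$$

### 3. Closing the ring

Put $\omega=\sqrt{\det Q}$ and $Z=(Q/\omega)^{1/2}$. Then $\det Z=1$, and $\|Z\|\lesssim1$ by (D2). The exact variation formula is

$$
T_0(E)^{-1}T_0(E+\Delta)=\prod_n\big(I-\Delta Jf_nf_n^{\mathsf T}\big),
$$

with later sites on the left. Set $\Delta=x/\omega$ and conjugate by $Z$. Each $f_n$ is replaced by $\tilde f_n=Z^{-1}f_n/\sqrt\omega$, and $\sum\tilde f_n\tilde f_n^{\mathsf T}=I$. The conjugated product is therefore

$$
\mathcal Y(x)=I-xJ+x^2\big(-\tfrac12I+\Theta\big)+O(x^3),
$$

with absolute constants for $|x|\le1$. Since $\det\mathcal Y=1$, the matrix $\Theta$ is traceless.

Because $p<\delta^2$, we can fix $d\in(0,2\delta)$ with $d^2\ge4p$. Choose $X=\sigma_x\cos\phi+\sigma_z\sin\phi$ with $\operatorname{tr}(X\Theta)=0$, and put

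$$
A_0=\tfrac d2I+\sqrt{d^2/4-p}\;X.
$$

This symmetric matrix has trace $d$ and determinant $p$. It can be written as $A_0=OB\operatorname{diag}(d_1,d_1^{-1})O^{\mathsf T}$, where $O$ is a rotation and $d_1>0$ is its larger eigenvalue.

Steer $F_1$ to $Z^{-1}O$, and steer $F_3$ to $\operatorname{diag}(d_1,d_1^{-1})O^{\mathsf T}ZT_0(E)^{-1}$, with $K$ large. Over $|x|\le1$ these two transfer matrices vary by $\lesssim N/\omega\lesssim N^{-c}$. Equation (3) then gives

$$
\chi(E+x/\omega)=\operatorname{tr}\big(A_0\mathcal Y(x)\big)-2\delta+o(1)=d-2\delta-\tfrac d2x^2+O(x^3)+o(1).
$$

Thus $\chi$ has a negative local maximum within $1/\omega$ of each retained energy. These maxima are distinct.

### 4. Counting

We used three rising arcs and one falling arc. By (C2), their total exponential cost is at most

$$
\Big(3\cdot\frac18+\frac98\Big)\frac{\bar\lambda N}4=\frac38\bar\lambda N.
$$

The prefactors in (C2) cost a factor $N^{-O(\ln t_0/t_0)}$, and steering costs $N^{-o(1)}$. The number of retained energies is at least

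$$
N^{1-b-O(\ln t_0/t_0)-o(1)}e^{-3\bar\lambda N/8}.
$$

Choose $b$ small, $t_0$ large and $\mathcal I$ close to zero. This number then exceeds $N^{1-\varepsilon}e^{-NW^2/256}$, which is at least $N^{\varepsilon(1-\varepsilon)}\ge N^b$. In particular, the size hypothesis of Lemma 2 holds inductively at every stage. Equation (4) gives the claim for fixed $W$.

In the energy windows used above, all interval transfer matrices are bounded by a power of $N$. Changing $W$ by a sufficiently large negative power of $N$ thus changes $\chi$ by $o(1)$ there, and the maxima persist. A union bound over a net of polynomial size gives the claim for all $W$ simultaneously. ∎

## Appendix E: Proofs of Proposition 3 and Theorem 3

Suppose that a segment of at most $L\ell$ sites is transparent at $E$, with $L$ fixed. For complex $x$ in a bounded set, and in the Prüfer coordinates of $E$,

$$
T_{[1,n]}\big(E+2x\sin k/\ell\big)=R(\phi_n-xn/\ell)+O\big(\sqrt\beta+W+\ell^{-1}\big). \tag{E1}
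$$

Here $\phi_n$ is real and independent of $x$, and the implied constant is independent of $\beta$.

To prove this, use (A1) to write the left side as

$$
T_{[1,n]}(E)\prod_{j\le n}\Big[I+\frac x\ell\,T_{[1,j]}^{-1}(\sigma_x-J)T_{[1,j]}\Big].
$$

Transparency gives $T_{[1,j]}^{-1}JT_{[1,j]}=J+O(\sqrt\beta)$. Since $e^{2ik}\ne1$, there is a bounded matrix $\Xi$ with $R(-k)\Xi R(k)-\Xi=\sigma_x$. The terms containing $\sigma_x$ therefore telescope, and their partial sums are $O(1+nW)$. Summation by parts and the discrete Gronwall inequality give (E1).

*Proof of Proposition 3.* Take a grid of spacing $N^{-1/2}$ in an interval $\mathcal I$ near zero. If the whole chain is transparent at $E$, then (3) and (E1) give

$$
\chi(E+2x\sin k/N)=(1+p)\cos(\phi_N-x)+(1-p)\cot k\,\sin(\phi_N-x)-2\delta+O(\sqrt\beta)+o(1).
$$

Since $|1+p|<2\delta$, we can choose $\mathcal I$ so that the amplitude of this sinusoid lies in a compact subset of $(0,2\delta)$. For small $\beta$, there is then a negative local maximum with $|x|\le2\pi$.

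By (C3), with $\Lambda=N$ and $b=1/3$, w.o.p. at least $N^{1/4}$ grid energies are transparent when $W\le\varepsilon_0W_*$ and $\varepsilon_0$ is small. Transparency persists, with $2\beta$ in place of $\beta$, when $W$ changes by $N^{-2}$. A union bound over a net, together with (4), completes the proof. ∎

*Proof of Theorem 3.* Now $p<0$. Take $\mathcal I=[\frac12,1]$ and $\ell=\lfloor W^{-2}\rfloor$. Put

$$
\zeta_*=\frac{1-pe^{-2ik}}{1-p},
$$

so that $0<|\zeta_*|<1$. Fix $a_0$ with $\tanh a_0>\max_{\mathcal I}|\zeta_*|$. We will take $L$ large, then $\beta$ small, and then $W$ small.

Starting at site $1$, we require three consecutive segments:

1. a transparent segment of $\ell$ sites;
2. a tube of $\lceil\beta\ell\rceil$ sites, with $a\lambda\lceil\beta\ell\rceil=a_0$;
3. a transparent segment of $L\ell$ sites.

We also require the last $L\ell$ sites, read from site $N$ backward, to be transparent. These four segments are disjoint when $NW^2$ is large.

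Apply (C3) four times, with $\Lambda=L\ell$ and $b=1/4$, to a grid of spacing $\Lambda^{-3/4}$. With failure probability $O(W^A)$ for every $A$, at least $cW^{-3/2}$ energies meet all four requirements.

Fix such an energy and set $z=E+2x\sin k/\ell$, with $x$ in a compact subset of the upper half-plane. Let $G=(z-H_0)^{-1}$, where $H_0$ is the Hermitian chain with the impurity bond removed. Equation (3) and $\det T_{[1,N]}=1$ give

$$
\frac{\chi(z)}{P_{1,N}(z)}=1-pG_{11}G_{NN}+pG_{N1}^2-2\delta G_{N1}. \tag{E2}
$$

For the solution $\psi_n=G_{n1}$, with $\psi_0=1$, define

$$
\zeta_n=\frac{\psi_{n+1}-e^{-ik}\psi_n}{\psi_{n+1}-e^{ik}\psi_n}.
$$

The ratio $\psi_{n+1}/\psi_n$ is a diagonal Green function of the remaining chain. It lies in the closed lower half-plane, so $|\zeta_n|\le1$. The matrix $R(\phi)$ multiplies $\zeta$ by $e^{2i\phi}$, and $e^{a_0\sigma_z}$ maps $-\tanh a_0$ to zero.

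Propagate backward through the three segments. By (E1), the third segment gives $|\zeta|\le e^{-2L\operatorname{Im}x}$ at its start, up to an error that vanishes with $\beta$ and $W$. The second segment has bounded partial products, so replacing $E$ by $z$ changes its matrix by $O(\beta)$. The first segment is again described by (E1). The argument for the third segment also applies at the other end of the chain. Hence

$$
\zeta_0=-\tanh a_0\,e^{2i(x-\phi_\ell)}+o(1),\qquad G_{NN}=e^{-ik}+o(1), \tag{E3}
$$

where $o(1)$ refers to the stated order of limits.

In particular, $G_{11}=(e^{-ik}-e^{ik}\zeta_0)/(1-\zeta_0)$ is bounded. The identity $\operatorname{Im}z\sum_n|G_{n1}|^2=|\operatorname{Im}G_{11}|$ gives $\sum_n|G_{n1}|^2\le C\ell$. Applying (E1) from site $N$ backward shows that this sum is at least $c\ell e^{2L\operatorname{Im}x}|G_{N1}|^2$. Thus $G_{N1}=o(1)$.

The right side of (E2) is therefore uniformly close to $1-pe^{-ik}G_{11}$, evaluated with the leading term of (E3). That function has a simple zero where

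$$
-\tanh a_0\,e^{2i(x-\phi_\ell)}=\zeta_*.
$$

There is such a zero with $|\operatorname{Re}x|\le\pi$ and $\operatorname{Im}x=\frac12\ln(\tanh a_0/|\zeta_*|)>0$. It lies in a compact set independent of $L$ and $\beta$. Rouché's theorem gives a nonreal eigenvalue within $O(W^2)$ of $E$. Different grid energies give different eigenvalues, so $\mathcal N\ge cW^{-3/2}\ge1/W$ for small $W$.

The four requirements persist, with $2\beta$ in place of $\beta$, when $W$ changes by $O(W^4)$. Take a net of that spacing in each dyadic range below $W_0$ and sum the failure probabilities. This proves the first assertion. In the PT-broken region, Proposition 3 covers $W\le CN^{-1/2}$, which proves the second. ∎
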